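# Steiner point removal with two runs of Dijkstra's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamma, Krauthgamer and Nguyễn proved that every weighted graph with $k$ terminals has a minor on the terminals that preserves their distances within a factor $O(\log^5 k)$. We give a short, self-contained proof that also attains the best known bound, $O(\log k)$. We rescale each edge by its distance to the terminals and contract the cells of a single randomly shifted Voronoi diagram. The probabilistic analysis rests on one counting argument.

## 1. Introduction

Let $G=(V,E,w)$ be an undirected graph with positive edge weights and shortest-path metric $d$. Let $T\subseteq V$ be a set of $k\ge2$ terminals. We assume that $G$ is connected; otherwise, delete the components without terminals and treat the others separately.

Partition $V$ into connected *clusters*, each containing exactly one terminal. Contracting each cluster to its terminal gives a *terminal-centered minor* $G'=(T,E')$. Give each edge $tt'\in E'$ the weight $d(t,t')$; this is the *standard restriction* of $w$. By the triangle inequality, the resulting metric $d'$ satisfies $d'\ge d$ on $T$. The Steiner point removal problem asks for a minor in which $d'$ is not much larger than $d$.

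**Theorem.** *Let $L=\lceil 3\log_2 k\rceil$. There is a randomized polynomial-time algorithm that, with probability at least $1-1/k$, outputs a terminal-centered minor whose standard-restriction weights satisfy*

$$d(a,b)\le d'(a,b)\le 220\,L\cdot d(a,b)\qquad\text{for all }a,b\in T.$$

This contains the main theorem of Kamma, Krauthgamer and Nguyễn [KKN15], which is the same statement with distortion $O(\log^5k)$.

### Previous work

The problem goes back to Gupta [Gup01] for trees and was posed for general graphs by Chan, Xia, Konjevod and Richa [CXKR06]. The algorithm of [KKN15] grows balls around the terminals over many rounds. Cheung [Che18] improved its analysis to $O(\log^2k)$, and Filtser [Fil18] to $O(\log k)$, which is still the best upper bound. The best lower bound is $\Omega(\sqrt{\log k})$, due to Chandrasekaran, Chekuri, Chen and Zhu [CCCZ26], improving on Chen and Tan [CT24].

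The two simplest previous proofs that we know are both due to Filtser.

* **Relaxed Voronoi** [Fil19] gives $O(\log k)$. The algorithm is simple, but it builds the clusters in sequence, each in the graph left by the earlier ones. The analysis subdivides edges and follows a changing system of active vertices, slices, detours and charges along a shortest path. It then couples the charges to independent random variables and applies a concentration inequality.
* **Scattering partitions** [Fil20] give a modular proof of a weaker polylogarithmic bound, described there as arguably the simplest. It builds a separate partition at each distance scale. A general reduction then assembles these partitions into a minor, at a cubic loss.

### What is new

The bound $O(\log k)$ is Filtser's. Our contribution is the construction and its proof, which have two ingredients.

1. **A change of edge lengths that handles all scales at once.** The random-shift clustering of Miller, Peng and Xu [MPX13] has connected clusters but, as noted in [FKT19], is tied to one distance scale. With the lengths (1) below, a single application produces the whole minor.
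2. **A counting lemma.** Any $m$ sets of small diameter together meet $O(m+\log k)$ clusters with high probability (Lemma 2). The case of one set is known [MPVX15, Lemma 2.2]. A short encoding argument treats all $m$ sets together, however they are correlated.

The analysis looks only at the final partition. It needs no rounds, evolving paths, coupling, edge subdivision, or reduction of the aspect ratio or of $|V|$. Its only probabilistic tools are Markov's inequality and the union bound.

We borrow several ideas. Sending each vertex to an approximately nearest terminal goes back to [CKR05]. Cutting a path into blocks according to their distance from the terminals, and routing through the clusters that the path meets, follow [Che18, Fil19]. The numerator in (1) is the usual reduced cost from shortest-path algorithms. The denominator is suggested by the quasihyperbolic metric of Gehring and Palka [GP76].

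## 2. The construction

Let $D(v)=\min_{t\in T}d(t,v)$. Note that $|D(u)-D(v)|\le d(u,v)$.

**New lengths.** Replace each edge by two opposite arcs, and delete all arcs that enter a terminal. Give each remaining arc $(u,v)$ the length

$$c(u,v)=L\cdot\frac{D(u)+w(uv)-D(v)}{D(v)}. \tag{1}$$

Then

$$0\le c(u,v)\le \frac{2L\,w(uv)}{D(v)}. \tag{2}$$

Let $\rho(u,v)\in[0,\infty]$ be the directed distance from $u$ to $v$ under these lengths.

Suppose $t$ is a terminal nearest to $v$ in $G$. Every vertex $u$ on a shortest $t$–$v$ path has $D(u)=d(t,u)$, so all arcs of this path are present and have length zero. Hence

$$\min_{t\in T}\rho(t,v)=0\qquad\text{for every }v\in V. \tag{3}$$

**Random shifts.** Each terminal $t$ independently tosses a fair coin until it shows tails. Let $g_t$ be the number of heads, so $\Pr[g_t=j]=2^{-j-1}$ for $j=0,1,2,\dots$.

**Clusters.** Run Dijkstra's algorithm with lengths $c$ from all terminals at once, starting terminal $t$ at time $-g_t$. By (3), the resulting shortest-path forest spans $V$. No arc enters a terminal, so each tree contains exactly one terminal, its root. The trees are our clusters. They are connected in $G$, so they define a terminal-centered minor $G'$.

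Write $f(v)$ for the root of the tree containing $v$. By construction, $t=f(v)$ attains the maximum in

$$H_g(v)=\max_{t\in T}\bigl(g_t-\rho(t,v)\bigr).$$

Ties may be broken in any way that Dijkstra's algorithm allows.

The clusters take two runs of Dijkstra's algorithm, one for $D$ and one for the forest. The edge weights of $G'$ take at most $k$ further runs. We will count the event that some $g_t\ge L$ as a failure, so the algorithm may stop as soon as this happens. It thus runs in polynomial time.

## 3. Two lemmas

The first lemma says that each vertex is assigned to an approximately nearest terminal.

**Lemma 1.** *If $g_t<L$ for all $t$, then $d(f(v),v)\le e\,D(v)$ for all $v$.*

*Proof.* We claim that $d(t,v)\le e^{\rho(t,v)/L}D(v)$ whenever $t\in T$ and $\rho(t,v)<\infty$. This is trivial for $v=t$. Proceed by induction along a $c$-shortest path from $t$. For an arc $(u,v)$ of this path,

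$$
\begin{aligned}
d(t,v)\le d(t,u)+w(uv)&\le e^{\rho(t,u)/L}\bigl(D(u)+w(uv)\bigr)\\
&=e^{\rho(t,u)/L}\Bigl(1+\frac{c(u,v)}{L}\Bigr)D(v)\;\le\; e^{\rho(t,v)/L}D(v).
\end{aligned}
$$

Now take $t=f(v)$. By (3), $g_t-\rho(t,v)=H_g(v)\ge0$. So $\rho(t,v)\le g_t<L$, and the claim gives the lemma. ∎

Call a nonempty set $B\subseteq V$ *small* if $\rho(x,y)\le1$ for all $x,y\in B$. The second lemma says that a few small sets meet few clusters. The idea is that if many terminals own a vertex of these sets, then there are many ways to raise some of their shifts, and each way can be undone with little extra information.

**Lemma 2.** *Fix small sets $B_1,\dots,B_m$, and let $N$ be the number of clusters that meet their union. Then*

$$\mathbb E\bigl[(5/4)^N\bigr]\le3^m,\qquad\text{and hence}\qquad \Pr[N\ge 9m+4L]\le 2^{-m-L}.$$

*Proof.* For a shift vector $g$, let $p(g)=\prod_t2^{-g_t-1}$ be its probability. Let $W(g)=f(B_1\cup\dots\cup B_m)$, so that $N=|W(g)|$. Put

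$$h_i(g)=\Bigl\lfloor\min_{v\in B_i}H_g(v)\Bigr\rfloor .$$

The triangle inequality for $\rho$ gives $H_g(x)\le H_g(y)+\rho(x,y)$. Since $B_i$ is small,

$$h_i(g)\le H_g(v)<h_i(g)+2\qquad\text{for all }v\in B_i. \tag{4}$$

Given $g$ and a subset $S\subseteq W(g)$, form $g'$ by adding $2$ to $g_t$ for each $t\in S$. Then $p(g')=4^{-|S|}p(g)$. We claim that each vector $g'$ arises from at most $3^m$ pairs $(g,S)$.

First, $H_g\le H_{g'}\le H_g+2$, so $h_i(g')-h_i(g)\in\{0,1,2\}$. Given $g'$, there are therefore at most $3^m$ possibilities for the list $h_1(g),\dots,h_m(g)$.

Second, $g'$ and this list determine $S$, and hence $g$, because

$$t\in S\iff g'_t-\rho(t,v)\ge h_i(g)+2\ \text{ for some $i$ and some }v\in B_i .$$

Indeed, if $t\in S$, then under the shifts $g$ we have $t=f(v)$ for some $v$ in some $B_i$. By (4), $g'_t-\rho(t,v)=H_g(v)+2\ge h_i(g)+2$. If $t\notin S$, then $g'_t=g_t$, and (4) gives $g'_t-\rho(t,v)\le H_g(v)<h_i(g)+2$ for all $i$ and all $v\in B_i$. This proves the claim.

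By the binomial theorem and the claim,

$$\mathbb E\bigl[(5/4)^N\bigr]=\sum_g\ \sum_{S\subseteq W(g)}4^{-|S|}p(g)\le 3^m\sum_{g'}p(g')=3^m .$$

The tail bound follows from Markov's inequality, since $(5/4)^9>6$ and $(5/4)^4>2$. ∎

## 4. Proof of the theorem

For each pair of distinct terminals $a,b$, fix a shortest $a$–$b$ path $P$ in $G$, and write $\ell=d(a,b)$.

**Step 1: cut $P$ into small blocks.** Let $x$ be the first vertex of $P$ not yet in a block. Form a block from $x$ and all later vertices $y$ with $d(x,y)\le D(x)/(3L)$, and repeat. Since $P$ is a shortest path, each block is a subpath of weight at most $D(x)/(3L)$.

Every block is small. If $x$ is a terminal, the block is $\{x\}$. Otherwise, each vertex $y$ of the block satisfies

$$\tfrac23D(x)\le D(y)\le\tfrac43D(x).$$

So the block contains no terminal, and by (2) each of its edges $uv$ has length at most $3L\,w(uv)/D(x)$ in either direction. These bounds sum to at most $1$.

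Define the *height* of a block $B$ as $D(B)=\max_{y\in B}D(y)$. The last block is $\{b\}$, of height $0$. If any other block $B$ starts at $x$ and the next block starts at $x'$, then $D(B)\le\frac43D(x)\le4L\,d(x,x')$. Summing along $P$ gives

$$\sum_B D(B)\le4L\ell. \tag{5}$$

**Step 2: the good event.** List the blocks of $P$ as $B_1,B_2,\dots$ in order of nonincreasing height. This list does not depend on the shifts. By Lemma 2, except with probability $\sum_{m\ge1}2^{-m-L}=2^{-L}$,

$$B_1\cup\dots\cup B_m\ \text{ meets at most }9m+4L\text{ clusters, for every }m. \tag{6}$$

Also, $\Pr[g_t\ge L]=2^{-L}$ for each terminal $t$. So, except with probability

$$\Bigl(\tbinom k2+k\Bigr)2^{-L}\le k^2\cdot k^{-3}=\frac1k,$$

statement (6) holds for every pair of terminals and Lemma 1 applies. Assume this from now on.

**Step 3: follow $P$ in the minor.** Put $u_0=a$. As long as $f(u_j)\ne b$, let $u_{j+1}$ be the successor on $P$ of the last vertex of $P$ in the cluster of $u_j$. This gives vertices $u_0,\dots,u_q$ that appear in order along $P$ and lie in distinct clusters. Moreover, $f(u_0),\dots,f(u_q)$ is an $a$–$b$ path in $G'$. By the triangle inequality and Lemma 1,

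$$d'(a,b)\le\sum_{j<q}\bigl(eD(u_j)+d(u_j,u_{j+1})+eD(u_{j+1})\bigr)\le\ell+2e\sum_{j\le q}D(u_j). \tag{7}$$

For $r\ge0$, let $m(r)$ be the number of blocks of height greater than $r$. The vertices $u_j$ with $D(u_j)>r$ all lie in $B_1\cup\dots\cup B_{m(r)}$, and they lie in distinct clusters. By (6), there are at most $9m(r)+4L$ of them. Since $D\le\ell$ on $P$,

$$
\begin{aligned}
\sum_jD(u_j)=\int_0^\ell\#\{j:D(u_j)>r\}\,dr
&\le\int_0^\ell\bigl(9m(r)+4L\bigr)\,dr\\
&=9\sum_BD(B)+4L\ell\;\le\;40L\ell,
\end{aligned}
$$

where the last step is (5). Substituting into (7) gives

$$d'(a,b)\le(1+80eL)\,\ell\le220L\cdot d(a,b).\qquad∎$$

The distortion of the output can be checked in polynomial time. Repeating until the check succeeds gives an algorithm that is always correct and runs in expected polynomial time.
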